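\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\m}{\mathfrak m}
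\newcommand{\n}{\mathfrak n}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\APT}{APT}
\DeclareMathOperator{\Int}{int}

\title{Torsion cobordisms without Chern class conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the concave boundary of a symplectic cobordism has finite algebraic planar torsion whenever the cobordism kills a rational homology class created by a subcritical Weinstein cobordism, by a Liouville cobordism whose core lies in a symplectic hypersurface with trivial normal bundle, or, in degree at least $2$, by a flexible Weinstein cobordism. This contains Zhou's theorems on torsion cobordisms of types I and II, removes their assumptions on the first Chern class, and allows the convex boundary to be weak. We also show that, in every dimension, the statement fails for Weinstein domains that are only assumed to have vanishing symplectic cohomology.
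\end{abstract}

\maketitle

\section{Introduction}

Some contact manifolds determine part of the homology of all their fillings. The first example is the standard sphere, by the Eliashberg--Floer--McDuff theorem \cite{McD}. Later examples include the boundaries of subcritical and split domains \cite{OV,BGZ} and certain connected sums \cite{GNW,BGMZ}. A symplectic cobordism that violates such a constraint has a concave boundary without fillings. Zhou \cite{Z26} showed that this obstruction is detected by the \emph{algebraic planar torsion} $\APT\in\N\cup\{\infty\}$, an invariant from rational symplectic field theory (RSFT) due to Moreno and Zhou \cite{MZ1}. He proved that $\APT(\partial_-W)<\infty$ for a strong cobordism $W$ in the following two situations. Homology has rational coefficients throughout.
\begin{itemize}
\item \emph{Type I} \cite[Theorem D]{Z26}. The convex boundary is $\partial(\Sigma\times\D)\#Y$ for a Liouville domain $\Sigma$, and a non-zero class of $H_*(\Sigma)$ dies in $W$. Unless $Y=\emptyset$, one assumes $c_1^{\Q}(\Sigma)=0$.
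\item \emph{Type II} \cite[\S 4.5]{Z26}. The convex boundary is $\partial W_0\#Y$ for a flexible domain $W_0$ with $c_1^{\Q}=0$, and a class of degree at least $2$ in $\partial W_0$ survives in $W_0$ and dies in $W$.
\end{itemize}
The Chern class assumptions are used to exclude unwanted curves by their index. We exclude them by their area instead, which works for a much larger class of convex boundaries.

We call a compact symplectic manifold $(W^{2n+2},\omega_W)$ a \emph{weakly convex cobordism} from $Y_-$ to $Y_+$ if $Y_-$ is a strongly concave boundary and $Y_+$ is a weak convex boundary in the sense of \cite{MNW}. The latter means that $\alpha\wedge(\omega_W+t\,\rd\alpha)^n>0$ on $Y_+$ for a contact form $\alpha$ and all $t\ge0$. Strong cobordisms and weak fillings are examples. Contact manifolds are closed but may be disconnected or empty, and $\APT(\emptyset)=\infty$. The \emph{core} of a Liouville cobordism $X$ is the set of points of its completion $\widehat X$ that the Liouville flow never carries into the positive end.

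\begin{thmx}\label{thm:main}
Let $X$ be a Liouville cobordism of dimension $2n+2\ge4$ from $Y$ to $Y_+$, and let $A\in H_k(Y_+)$ have non-zero image in $H_k(X,Y)$. Assume one of the following.
\begin{enumerate}
\item\label{c1} The core of $X$ lies in an embedded codimension $2$ symplectic submanifold of $\widehat X$ with trivial normal bundle.
\item\label{c2} $X$ is a subcritical Weinstein cobordism and $n\ge2$.
\item\label{c3} $X$ is a flexible Weinstein cobordism, $n\ge2$ and $k\ge2$.
\end{enumerate}
If $W$ is a weakly convex cobordism from $Y_-$ to $Y_+$ and $A$ vanishes in $H_k(W)$, then $\APT(Y_-)<\infty$. If $W$ is exact, then $\APT(Y_-)=0$.
\end{thmx}

Taking $X$ to be the boundary connected sum of $[0,1]\times Y$ with $\Sigma\times\D$ or with $W_0$ gives types I and II with no condition on $c_1$; see Example \ref{ex:sum}. Theorem \ref{thm:main} goes beyond this in two ways. The handles of $X$ may be attached along essential spheres of an arbitrary contact manifold $Y$, so $Y_+$ need not have a fillable summand. Moreover, $W$ need not be strong along $Y_+$. When $Y=\emptyset$, the condition on $A$ is necessary, since otherwise $W=X$ kills $A$.

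\begin{corx}\label{cor:belt}
Let $Y_+$ be obtained from a contact manifold of dimension at least $5$ by a subcritical surgery, or by surgery on a loose Legendrian sphere. Then the belt sphere is rationally null-homologous in every weak filling of $Y_+$.
\end{corx}

For subcritical surgeries, Ghiggini, Niederkr\"uger and Wendl \cite{GNW} proved a result of this kind for semipositive fillings.

\begin{corx}\label{cor:plus}
Let $X$ be a cobordism as in case \eqref{c1}, or a flexible Weinstein cobordism with $n\ge2$. If a Legendrian sphere in $Y_+$ is non-zero in $H_n(X,Y)$, then contact $(+1)$-surgery along it has vanishing contact homology.
\end{corx}

For types I and II this is due to Zhou \cite{Z23}. The recent vanishing theorem of Avdek, Li and Zhou \cite{ALZ} is complementary, as it concerns Legendrian spheres in the standard sphere.

Split domains and flexible domains have vanishing symplectic cohomology, and this is the source of the curves used in \cite{Z26}. It is therefore natural to ask whether that vanishing is all one needs. It is not.

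\begin{thmx}\label{thm:sharp}
For every $n\ge1$ there are a Weinstein domain $X^{2n+2}$ with $SH^*(X;\Q)=0$, an exact filling $W$ of $\partial X$, and a class in $H_n(\partial X)$ that is non-zero in $H_n(X)$ and zero in $H_n(W)$.
\end{thmx}

Deleting a Darboux ball from $W$ gives a cobordism that kills the class and whose concave boundary is the standard sphere, which has infinite torsion.

One restriction from \cite{Z26} remains. Our method does not remove it; see Remark \ref{rmk:low}.

\begin{question}
Does case \eqref{c3} of Theorem \ref{thm:main} hold for $k=0,1$?
\end{question}

To prove Theorem \ref{thm:main}, we squeeze $X$ so that, near a cycle dual to $A$, it lies in a very thin neighborhood of a symplectic hypersurface. For flexible handles this uses the Lagrangian caps of Eliashberg and Murphy \cite{EM}. Cores lying in hypersurfaces were related to flexibility in \cite{EOY}. We then replace $X$ by $W$ and close the normal disks to small spheres, as in \cite{McD,OV,BGZ}, but only near that cycle. The resulting manifold is neither compact nor convex. The main point is that the relevant curves have too little area to reach its edges. We need no information on the Reeb orbits of $Y_+$.

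\begin{remark}
Like \cite{Z26}, we use Pardon's virtual fundamental cycles \cite{Pa} as adapted to RSFT in \cite{MZ1,MZ2}. Our curves have two constrained marked points instead of one marked point and one positive puncture, and our target is open. The properties we need, and these two changes, are explained in \S\ref{ss:virtual}.
\end{remark}

\subsection*{Organization of the paper}
The squeezing is carried out in \S\ref{s:geometry}, and \S\ref{s:RSFT} contains the input from RSFT. We prove Theorem \ref{thm:main} and its corollaries in \S\ref{s:torsion}, and Theorem \ref{thm:sharp} in \S\ref{s:sharp}.

\section{Geometric constructions}\label{s:geometry}

\subsection{Ruled classes}
Let $(X,\lambda)$ be a Liouville cobordism of dimension $2n+2$ from $Y$ to $Y_+$, with core $K$. We write
\[
\check X=\big((-\infty,0]\times Y\big)\cup X,\qquad \widehat X=\check X\cup\big([0,\infty)\times Y_+\big).
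\]
The complement $\widehat X\setminus K$ is the symplectization of $Y_+$. Hence
\[
H_*(X,Y_+)=H_*(\widehat X,\widehat X\setminus\check X)=H_*(\widehat X,\widehat X\setminus K),
\]
and the backward Liouville flow eventually moves $\check X$ off any compact set disjoint from $K$. Let $D(s)\subset\C$ be the open disk of area $s$ centered at $0$.

\begin{definition}\label{def:thin}
A \emph{thin model} for $X$ consists of a $1$-form $\lambda'$ on $\widehat X$ with $\rd\lambda'$ symplectic, a symplectic manifold $P^{2n}$, an open set $B\subset P$, a symplectic embedding $P\times D(4b)\subset(\widehat X,\rd\lambda')$ with relatively compact image, and a number $T>0$. It also includes, for every $\epsilon\in(0,b)$, a diffeomorphism $h$ of $\widehat X$ which is the identity on $[T,\infty)\times Y_+$ and satisfies:
\begin{enumerate}
\item $h^*\lambda'-\delta\lambda$ is exact on $\check X$ for some constant $\delta>0$;
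\item $X':=h(\check X)$ meets $P\times D(4b)$ only inside $(P\setminus B)\times D(\epsilon)$.
\end{enumerate}
A compact oriented submanifold $C\subset P$ is \emph{admissible} if $\partial C\subset B$ and $C$ has no closed component. Then $h^{-1}(C\times\overline{D(b)})$ defines a class $G_C\in H_{\dim C+2}(X,Y_+)$. A class $G\in H_*(X,Y_+)$ is \emph{ruled} if, for some thin model and some admissible $C$, the class $G_C$ is a non-zero multiple of $G$ for every $\epsilon$.
\end{definition}

Only $h$ and $\delta$ depend on $\epsilon$. The ambient geometry stays fixed while $X'$ becomes thin.

\subsection{Cores in hypersurfaces}

\begin{proposition}\label{prop:hyper}
If $K$ lies in a symplectic hypersurface $P_0\subset\widehat X$ with trivial normal bundle, then every class in $H_*(X,Y_+)$ is ruled.
\end{proposition}

\begin{proof}
We first show that $K$ is nowhere dense in $P_0$. Its interior $O$ is the set of points near which $K$ is a $2n$-manifold, so $O$ is invariant under the Liouville flow. The forward flow maps $O\cap X$ into itself and expands its symplectic volume, which is finite because $K\cap X$ is compact. So this volume is zero. Every trajectory in $K$ enters $\Int X$, and hence $O=\emptyset$.

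By excision and the Thom isomorphism, taking the product with a normal disk identifies $H_j(P_0,P_0\setminus K)$ with $H_{j+2}(\widehat X,\widehat X\setminus K)$. By Thom's realization theorem \cite{Th}, a non-zero multiple of any class in the first group is represented by a compact oriented submanifold $C$ with $\partial C\cap K=\emptyset$. After a perturbation, each closed component of $C$ has a point outside $K$. We delete a small ball around that point, which does not change the class.

Let $P\subset P_0$ be a relatively compact neighborhood of $C$, and let $B$ be a neighborhood of $\partial C$ whose closure misses $K$. For small $b$, the symplectic neighborhood theorem gives $\overline P\times\overline{D(4b)}\subset\widehat X$, meeting $K$ only in $\overline P\times\{0\}$. Take $\lambda'=\lambda$, and let $h$ be the backward Liouville flow for a long time, cut off in the positive end.
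\end{proof}

\begin{example}\label{ex:sum}
Join $\Sigma\times\D$ to $[0,1]\times Y$ by a Weinstein $1$-handle with one foot on $\partial\Sigma\times\{0\}$. The convex boundary is $\partial(\Sigma\times\D)\#Y$. The core is the union of the core of $\Sigma$ with a line that leaves $\Sigma\times\{0\}$, crosses the handle and runs down the negative end. Along this line we extend $T\Sigma$ to a field of symplectic hyperplanes containing the tangent direction. This extends $\Sigma\times\{0\}$ to a hypersurface as in Proposition \ref{prop:hyper}. Moreover, $H_k(X,Y)=H_k(\Sigma,\mathrm{pt})$.
\end{example}

\subsection{Subcritical and flexible cobordisms}
In this subsection $X$ is a flexible, possibly subcritical, Weinstein cobordism with $n\ge2$. After a Weinstein homotopy \cite[Chapter 14]{CE}, which does not affect Theorem \ref{thm:main}, we assume that the handles are attached in order of increasing index, the critical ones along a loose link.

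\begin{lemma}\label{lem:product}
A compact $g$-manifold built from handles of index at most $d$, where $g\ge2d+1$, is a product $M\times[0,1]$ with corners rounded, and $M$ is built from handles of index at most $d$.
\end{lemma}

\begin{proof}
This is standard, by induction on the handles. Suppose that a handle of index $1\le i\le d$ is attached to $M\times[0,1]$. As $i+d<g$, its attaching sphere generically misses the $d$-dimensional spines of $M\times\{0,1\}$, so it can be isotoped into $\partial M\times[0,1]$. As $2(i-1)<g-2$, its projection to $\partial M$ is generically an embedding, so it can be isotoped into $\partial M\times\{\frac12\}$. In the framing of the handle, the direction of the interval is a map $S^{i-1}\to S^{g-i-1}$. This map is null-homotopic because $2i<g$. The handle is therefore the product of $[0,1]$ with a handle attached to $M$.
\end{proof}

We use the following case of the $h$-principle for Lagrangian caps \cite[Theorem 2.2]{EM}. In an exact symplectic $(2n+2)$-manifold with a negative Liouville end, let $\Delta$ be a properly embedded open $(n+1)$-disk whose end is the negative cylinder over a loose Legendrian sphere. If $\Delta$ is formally Lagrangian relative to its end, then a compactly supported isotopy makes it Lagrangian. For $n=2$, the assumption on Gromov width in \cite{EM} was removed by Yoshiyasu \cite{Yo}. The next lemma is the version for cobordisms of \cite[Theorem 6.2]{EM}.

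\begin{lemma}\label{lem:embed}
Let $\lambda'$ be a $1$-form on $\widehat X$ that equals $\lambda$ far down the negative end. Suppose that $\rd\lambda'$ is homotopic to $\rd\lambda$ through non-degenerate $2$-forms, relative to that end. Then there is an isotopy $h_t$ of $\widehat X$, starting at the identity and supported near $\check X$, such that $h_t(\check X)\subset\check X$ and $h_1^*\lambda'-\delta\lambda$ is exact on $\check X$ for some $\delta>0$.
\end{lemma}

\begin{proof}
We are free to pull $\lambda'$ back by such an isotopy, to rescale it, and to add exact forms. Let $\check X_i$ be the union of the negative end and the first $i$ handles, and let $K_i$ be its core. We arrange inductively that $\lambda'=\lambda$ on $\check X_i$, and that the homotopy of $2$-forms is constant on the subcritical part of $\check X_i$. By the backward Liouville flow, it suffices to arrange this near $K_i$ and far down the negative end.

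The manifold $(\Int\check X\setminus K_i,\lambda')$ has the negative Liouville end $\check X_i\setminus K_i$. The stable manifold $\Delta$ of the next critical point is a properly embedded disk in it, cylindrical over the attaching sphere. The homotopy of $2$-forms makes $\Delta$ formally isotropic for $\rd\lambda'$, relative to its end.

If $\Delta$ is subcritical, Gromov's $h$-principle for subcritical isotropic embeddings \cite{EMi} makes it isotropic within its formal class, by a compactly supported isotopy. For an arc we also arrange $\int_\Delta\lambda'=0$. If $\Delta$ is critical, we use the $h$-principle for caps. In both cases $\lambda'|_\Delta$ then has a compactly supported primitive. By the isotropic neighborhood theorem, a further compactly supported isotopy and the addition of an exact form give $\lambda'=\lambda$ near $\Delta$; compare \cite[Lemma 3.1]{EM}. In the subcritical case we use the normal framing given by the formal class, so that the homotopy can be made constant near $\Delta$. Nothing has changed near $K_i$ or far down the negative end, and $K_{i+1}=K_i\cup\Delta$.
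\end{proof}

\begin{proposition}\label{prop:flex}
If $X$ is subcritical, or if $X$ is flexible and $k\ge2$, then every class $G\in H_{2n+2-k}(X,Y_+)$ is ruled.
\end{proposition}

\begin{proof}
Put $d=n-k$ in the subcritical case and $d=n+1-k$ otherwise. We may assume $d\ge0$, since $G=0$ if $d<0$. The hypotheses give
\begin{equation}\label{eq:dim}
2n+2-k\ge2d+2,\qquad d<2n-k.
\end{equation}

\emph{Step 1: a product representative.} By \cite{Th}, a non-zero multiple of $G$ is represented by a submanifold $(G_0,\partial G_0)\subset(X,Y_+)$. We make it transverse to all stable manifolds. The compact set $K\cap G_0$ is then a finite union of manifolds of dimension at most $d$. Take a generic self-indexing Morse function on $G_0$ with $\partial G_0$ as its top level. The ascending manifolds of its critical points of index greater than $d$ miss $K\cap G_0$. So the downward gradient flow carries $K\cap G_0$ into the union of the handles of index at most $d$.

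Thus $K\cap G_0$ lies in the interior of a compact domain in $G_0$ built from such handles. This domain represents the same class as $G_0$ in $H_*(\widehat X,\widehat X\setminus K)$. By \eqref{eq:dim} and two applications of Lemma \ref{lem:product}, it is a product $C\times\overline{D(1)}$, where $C^{2n-k}$ has no closed component.

The normal bundle of this product is pulled back from $C$. So the product extends to an open embedding $P_0\times\C\subset\Int X$, where $P_0$ is an open $2n$-manifold that deformation retracts to $C$. After shrinking $P_0$, there are $s<1$ and a neighborhood $B$ of $\partial C$ with
\begin{equation}\label{eq:K}
K\cap\big(P_0\times\overline{D(1)}\big)\subset(P_0\setminus\overline B)\times D(s).
\end{equation}

\emph{Step 2: the symplectic form.} Let $x+iy$ be the coordinate on $\C$. Along $P_0\times\{0\}$, represent the homotopy class of $\rd\lambda$ by an almost complex structure $J$ that is orthogonal for a product metric. Then $J\partial_x$ and $\partial_y$ are sections of the unit sphere bundle of $\partial_x^\perp$, whose fiber is $S^{2n}$. They are homotopic, because $P_0$ has homotopy dimension at most $d<2n$. Hence $\rd\lambda$ is homotopic along $P_0$ to a form $\omega_P+\rd x\wedge\rd y$.

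By Gromov's $h$-principle for open manifolds \cite{EMi}, we may take $\omega_P$ to be exact and symplectic. The relative version of the same $h$-principle then gives a form $\lambda'$ as in Lemma \ref{lem:embed} with $\rd\lambda'=\omega_P+\rd x\wedge\rd y$ near $C\times\{0\}$. It applies because $C$ has codimension at least $2$, so that every point of its complement can be joined there to the positive end. Choose a relatively compact neighborhood $P\subset P_0$ of $C$, and $b<\frac14$, such that $\rd\lambda'$ is split on $P\times D(4b)$. Replace $B$ by $B\cap P$.

\emph{Step 3: squeezing.} Given $\epsilon$, let $\psi$ be the end of an isotopy that is compactly supported in $P_0\times D(1)$, preserves each disk fiber, and takes $\overline P\times D(s)$ into $\overline P\times D(\epsilon)$. Let $\varphi$ be the backward Liouville flow for a long time, cut off in the positive end. By \eqref{eq:K}, the set $\psi\varphi(\check X)$ meets $P\times\overline{D(1)}$ only in $(P\setminus B)\times D(\epsilon)$. Apply Lemma \ref{lem:embed} to the appropriate constant multiple of $(\psi\varphi)^*\lambda'$, and put $h=\psi\varphi h_1$. This gives a thin model. Since $\psi$ preserves $C\times\overline{D(1)}$ and $h_t(\check X)\subset\check X$, the class $G_C$ is the class of $G_0$.
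\end{proof}

\begin{remark}\label{rmk:low}
Proposition \ref{prop:flex} needs some restriction on $k$. If the fundamental class of a connected domain $X$ is ruled, then $X$ embeds in $P\times\C$, so its intersection form vanishes.
\end{remark}

\section{Rational symplectic field theory}\label{s:RSFT}

\subsection{A criterion for torsion}
Fix a non-degenerate contact form and auxiliary data on $Y_-$. Let $V$ be the $\mathbb Z/2$-graded vector space with a generator $q_\gamma$ for each good Reeb orbit, and let $SV$ be its symmetric algebra. Put $E^lV=\bigoplus_{i=1}^lS^i(SV)$ and $EV=\bigcup_lE^lV$, with outer product $\odot$.

Rational curves in the symplectization with $i$ positive punctures define odd operations $\widehat p^{\,i}\colon S^i(SV)\to SV$, in which one puncture is attached to each of the $i$ inputs. The differential $\widehat p$ on $EV$ is the sum of these operations over all non-empty sets of factors. By definition, $\APT(Y_-)$ is the least $l$ such that $1\in SV$ is a boundary in $E^{l+1}V$. It is independent of the choices, and it is zero exactly when contact homology vanishes \cite{MZ1}.

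The following is a variant of the Maurer--Cartan argument in \cite{MZ2}.

\begin{lemma}\label{lem:curved}
Let $\n$ be a nilpotent ideal in a supercommutative $\Q$-algebra $R$, and let $\m\in\n\otimes SV$ be even. Suppose that
\[
\sum_{i\ge1}\frac1{i!}\,\widehat p^{\,i}(\m^{\odot i})=\kappa\otimes1,\qquad 0\ne\kappa\in R.
\]
Then $\APT(Y_-)<\infty$. If in addition $\m\odot\m=0$, then $\APT(Y_-)=0$.
\end{lemma}

\begin{proof}
The sum $x=\sum_{i\ge1}\m^{\odot i}/i!$ is finite. The definition of $\widehat p$ gives
\[
\widehat p(x)=\kappa\otimes1+(\kappa\otimes1)\odot x,
\]
and the last term has coefficients in $\kappa\n$. Since $\n$ is nilpotent, $\kappa\notin\kappa\n$. Choose a linear map $f\colon R\to\Q$ with $f(\kappa)=1$ and $f(\kappa\n)=0$. We may take $f$ homogeneous, and then $\widehat p(f(x))=\pm1$. If $\m\odot\m=0$, then $f(x)\in E^1V$.
\end{proof}

\subsection{Curves with constraints}\label{ss:virtual}
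Let $(Z,\omega)$ be a possibly non-compact symplectic manifold whose boundary is the concave contact manifold $(Y_-,\alpha_-)$. Form $\widehat Z$ by attaching $((-\infty,0]\times Y_-,\rd(e^t\alpha_-))$. Let $J$ be a tame almost complex structure that is cylindrical on this end.

A \emph{curve} will mean a non-constant connected nodal $J$-holomorphic curve of genus zero in $\widehat Z$, with finitely many negative punctures, possibly none. Its \emph{area} is the integral of the symplectic form of $\widehat Z$. The area depends only on the class in $H_2(Z,Y_-)$, and it bounds the total period of the asymptotic orbits. The area of a building is the sum of the areas of the curves in its top level.

Let $\mu_i\colon N_i\to\Int Z$, $i=1,2$, be smooth maps of compact oriented manifolds with boundary. Suppose that there are $e,e'>0$ such that:
\begin{enumerate}
\item[(C1)] every curve meeting $\mu_1(N_1)$ has area greater than $e'$;
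\item[(C2)] there is a compact set $\cK\subset Z$ whose union with the negative end contains all curves of area at most $e$, and all curves of area at most $e+e'$ that meet $\mu_1(N_1)$.
\end{enumerate}
For $I\subset\{1,2\}$, let $\Mbar_I(s,\Gamma)$ be the space of connected genus zero buildings of area $s$, with negative orbits $\Gamma$ and one marked point constrained by $\mu_i$ for each $i\in I$. Put $e_I=e'$ if $1\in I$, and $e_I=0$ otherwise. We use only $s\le e+e_I$. By (C1), each top level curve of such a building satisfies the corresponding bound for its own marked points. By (C2) and SFT compactness \cite{BEHWZ}, these spaces are compact, and only finitely many are non-empty.

The construction of \cite{Pa}, in the form of \cite[\S3.6]{MZ1} and \cite[Proposition 3.9]{MZ2} and with constraints as in \cite[\S3.2, \S4.3]{Z26}, assigns rational virtual counts to these spaces. It does the same for the spaces in which some $N_i$ is replaced by $\partial N_i$. The counts extend those chosen on $Y_-$ and have the following properties.
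\begin{enumerate}
\item[(V1)] The count is zero if the space is empty or has non-zero virtual dimension.
\item[(V2)] For a space of virtual dimension zero that is cut out transversely, it is the geometric count.
\item[(V3)] The counts of the codimension one strata of a space of virtual dimension one add up to zero.
\end{enumerate}

Our setting differs from these references in two respects. First, $Z$ may be open. The thickened moduli spaces and their gluing charts are local near a given building, and compactness of the target enters only through compactness of the moduli spaces. Here (C2) provides it. Second, there are two marked points. The trees that index the strata then carry up to two labeled legs on top level vertices, each marked as interior or boundary. Each constraint is a fiber product over the evaluation at one leg, and is treated as a single constraint is. In particular, the moduli space of a tree is still the product of those of its vertices. The marked points never enter a symplectization level, since $\mu_i(N_i)$ is compact. The induction over trees that defines the counts is therefore unchanged. It stays within our area bounds, since these pass to the vertices.

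We now write (V3) algebraically. Let $R$ be generated by even variables $z^s$, $s\ge0$, and by variables $\theta_i$ of parity $\dim N_i$, subject to
\[
z^0=1,\qquad z^sz^{s'}=z^{s+s'},\qquad z^s=0\ \text{ for }s>e,\qquad \theta_1^2=\theta_2^2=0.
\]
Put $\theta_I=\prod_{i\in I}\theta_i$ and
\begin{equation}\label{eq:m}
\m=\sum_{I,s,[\Gamma]}\frac{\#\Mbar_I(s,\Gamma)}{\mu_\Gamma\kappa_\Gamma}\,\theta_Iz^{s-e_I}\otimes q^\Gamma,
\end{equation}
with Koszul signs. Here $\mu_\Gamma$ is the order of the symmetry group of the multiset $\Gamma$, and $\kappa_\Gamma$ is the product of the multiplicities of its orbits. The sum is finite and even, and its coefficients generate a nilpotent ideal.

There are two kinds of codimension one strata. In the first, a connected curve in the symplectization is attached to $i\ge1$ top level curves, along one puncture of each. In the second, one constraint lies on $\partial N_1$ or $\partial N_2$. Hence (V3) reads
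\begin{equation}\label{eq:master}
\sum_{i\ge1}\frac1{i!}\,\widehat p^{\,i}(\m^{\odot i})=\mathfrak b,
\end{equation}
where $\mathfrak b$ is formed as in \eqref{eq:m} from the signed counts of the strata of the second kind.

\section{From ruled classes to torsion}\label{s:torsion}

Throughout this section $W$ is a weakly convex cobordism from $Y_-$ to $Y_+=\partial_+X$. We prove the following dual form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:ruled}
Suppose that $\APT(Y_-)=\infty$, or that $W$ is exact and $\APT(Y_-)>0$. If $G\in H_*(X,Y_+)$ is ruled, then $\partial G\in H_{*-1}(Y_+)$ vanishes in $H_{*-1}(W,Y_-)$.
\end{theorem}

\subsection{A partial compactification}
Fix a thin model and an admissible submanifold $C$ of dimension $j$. Choose a compatible almost complex structure $J_P$ on $P$, and let $\rho$ be the distance from $C$ in the associated metric. Fix $r>0$ so small that $\{\rho\le5r\}$ is compact, the $r$-neighborhood of $\partial C$ lies in $B$, and both $U:=\{\rho<2r\}$ and $\{\rho<3r\}$ deformation retract to $C$.

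Fix a compatible almost complex structure $J$ on $(\widehat X,\rd\lambda')$ that equals $J_P\oplus i$ on $\{\rho\le5r\}\times D(3b)$. Increase $T$ so that $P\times D(4b)$ lies below $\{T\}\times Y_+$, and put $Q=\widehat X\setminus([T+2,\infty)\times Y_+)$.

For small $a>0$, let $\bS=D(a)\cup\{\infty\}$ be the sphere of area $a$. We give it a complex structure that is standard on $D(a/2)$, obtained by rescaling one fixed choice for $a=1$. Define
\[
Z_0=\Big(Q\setminus\big(\{\rho\le3r\}\times(\overline{D(b)}\setminus D(a/2))\big)\Big)\ \cup_{U\times D(a/2)}\ (U\times\bS).
\]
This is a manifold with a symplectic form $\omega_0$ and a compatible $J$, both split on $U\times\bS$. Take the diffeomorphism $h$ for some $\epsilon\le a/100$. Then $X'\subset Z_0$, and we put
\[
Z=W\cup_{Y_+}(Z_0\setminus\Int X'),\qquad W^+=W\cup_{Y_+}(\widehat X\setminus\Int X').
\]
Since $\widehat X\setminus\Int X'\cong[0,\infty)\times Y_+$, the manifold $W^+$ deformation retracts to $W$. Let $\eta$ be the pullback of $\omega_W|_{Y_+}$ to $\widehat X\setminus\Int X'$. For now we assume that
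\begin{equation}\label{eq:star}
\int_{\ell\times\partial D(b)}\eta=0\quad\text{for every loop $\ell$ in $C$.}
\end{equation}
This is automatic if $W$ is strong or if $C$ is an arc.

\begin{lemma}\label{lem:form}
There is a symplectic form $\omega$ on $Z$, with concave boundary $Y_-$, such that $\frac9{10}\omega_0\le\omega\le\frac{11}{10}\omega_0$ on $J$-complex lines outside $W$. If $W$ is exact, we can arrange that outside $U\times(\bS\setminus D(a/2))$ the form $\omega$ has a primitive which is the Liouville form near $Y_-$.
\end{lemma}

\begin{proof}
By \eqref{eq:star} and the K\"unneth formula, the class of $\eta$ on $\{\rho<3r\}\times(D(b)\setminus\overline{D(a/10)})$ is pulled back from the first factor. After subtracting the differential of a cut-off primitive, $\eta$ is itself such a pullback on $U\times(D(a/2)\setminus D(a/4))$. It therefore extends to a bounded closed form on $Z_0\setminus\Int X'$, unchanged near $\partial X'$. We put $\omega=\omega_0+\delta'\eta$ there, with $\delta'>0$ small.

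On a collar of $\partial X'$ we have $\omega_0=\rd(s\alpha)$, $s\ge1$, for a contact form $\alpha$. We may assume that this collar was used to define $\eta$. So there
\[
\omega=\delta'\big(\omega_W|_{Y_+}+\rd(t\alpha)\big),\qquad t=s/\delta'.
\]
By weak convexity, the right side is symplectic for all $t\ge0$. Near $t=0$ it is the collar model of $(W,\delta'\omega_W)$ \cite{MNW}. We glue in $W$ together with the piece $0\le t\le1/\delta'$, which we regard as part of $W$.

If $W$ is exact, we take $\omega=\omega_0$ outside $W$ instead. We glue in $W$, rescaled and extended by a piece of the symplectization of $Y_+$. Condition (1) of Definition \ref{def:thin} lets us match the primitives.
\end{proof}

After adding a collar, the contact form on $Y_-$ is non-degenerate. We extend $J$ to a tame almost complex structure on $\widehat Z$ that is cylindrical on the negative end.

\subsection{Confinement}
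Write $(x,w)$ for points of $P\times D(4b)$ or of $U\times\bS$, and regard $D(a/2)$ as a subset of $\bS$. Let $\cR\subset Z$ consist of the points with
\[
\rho(x)<4r,\qquad w\notin\overline{D(a/10)},\qquad w\in D(2b)\ \text{ or }\ w\in\bS.
\]
This region surrounds the set deleted from $Q$. Hence
\[
\cK=\Big(Z\setminus\big(\cR\cup((T+1,T+2)\times Y_+)\big)\Big)\ \cup\ \big(\{\rho\le r\}\times(\bS\setminus D(a/10))\big)
\]
is compact. The \emph{outer area} of a curve is the $\omega_0$-area of its part in $Z\setminus W$.

\begin{lemma}\label{lem:confine}
There is $a_0>0$, independent of $h$ and $W$, such that the following holds for $a\le a_0$. Let $u$ be a curve of outer area at most $3a/2$.
\begin{enumerate}
\item If its outer area is less than $9a/10$, then $u$ misses $\cR$, and its part in $Z$ lies in $\cK$.
\item If $u$ meets $C\times\{\infty\}$, then its outer area is at least $9a/10$, and its part in $Z$ lies in $\cK$.
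\item If $u$ passes through $(x,\infty)$ with $x\in\partial C$, then $u$ is the sphere $\{x\}\times\bS$ covered once, possibly with constant components attached.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the monotonicity lemma: a non-constant holomorphic curve that passes through the center of a small ball of radius $\varrho$, and is proper in that ball, has area at least $c\varrho^2$ there. The geometry above $\{T\}\times Y_+$ does not depend on $a$. So for small $a$ the curve misses $(T+1,T+2)\times Y_+$.

Fix $r'\ll\min(r,\sqrt b)$, independent of $a$. Let $p=(x,w)\in\cR$ lie on a non-constant irreducible component of $u$. We regard $Z_0$ near $p$ as an open subset of $P\times\bS$ if $\rho(x)\le5r/2$ and $w\in\bS$, and of $P\times D(3b)$ otherwise. This identification is valid on the ball of radius $r'$ around $p$ in that product. The part of $u$ in $Z$ is compact and has boundary only on $Y_-$. So $u$ is proper in this ball away from $P\times\overline{D(a/100)}$, even though $Z$ need not contain the whole ball.

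Consider the points of the irreducible component that map within distance $r'/2$ of $p$ and have $w\notin\overline{D(a/10)}$. Let $\Omega$ be a connected component of this set whose image contains $p$. There is a constant $c_0>0$ such that the ball of radius $c_0\sqrt a$ around any point of $u(\Omega)$ misses $P\times\overline{D(a/100)}$. Each such ball contains area at least $c_1a$. The constants do not depend on $a$, because $\bS$ is a rescaled fixed sphere. Hence at most $3/(2c_1)$ of these balls are pairwise disjoint. Since $u(\Omega)$ is connected,
\begin{equation}\label{eq:diam}
\operatorname{diam}u(\Omega)\le c_2\sqrt a.
\end{equation}

For small $a$ this is less than $r'/4$, so the frontier of $\Omega$ maps into $\{w\in\partial D(a/10)\}$. Thus $w\circ u$ is a proper holomorphic map from $\Omega$ to $\bS\setminus\overline{D(a/10)}$ or to $\C\setminus\overline{D(a/10)}$, according to the product we chose. If it were constant, $\Omega$ would be a closed non-constant holomorphic curve in a small ball of $P$, which is impossible. So it is surjective. This rules out the target $\C\setminus\overline{D(a/10)}$, and it shows that $\Omega$ has $\omega_0$-area at least $9a/10$.

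This proves (1) and the area bound in (2). Two such sets $\Omega$ are equal or disjoint, so there is at most one. If $u$ meets $C\times\{\infty\}$, then $u(\Omega)$ contains that intersection point. By \eqref{eq:diam}, it lies in $\{\rho\le r\}\times\bS$. This proves (2).

In case (3), let $B_x\subset B\cap U$ be the ball of radius $r'$ around $x$. Then $B_x\times\bS\subset Z\setminus W$, and its projection to $B_x$ is proper and holomorphic. By monotonicity in $B_x$, for small $a$ every irreducible component meeting $\{x\}\times\bS$ has constant projection. As $u$ is connected, it lies in $\{x\}\times\bS$. Its degree is one by the area bound.
\end{proof}

\subsection{Counting the spheres}

\begin{proposition}\label{prop:count}
Assume the hypothesis of Theorem \ref{thm:ruled} on $Y_-$. If $\epsilon\le a_0/100$ and \eqref{eq:star} holds, then $\partial(C\times\overline{D(b)})$ vanishes in $H_{j+1}(W^+,Y_-)$.
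\end{proposition}

\begin{proof}
Take $a=a_0$. We first show that $F=\partial C\times\bS$ vanishes in $H_{j+1}(Z,Y_-)$.

Suppose that it does not. Choose a compact domain $Z_1\subset Z$ that is a neighborhood of $\cK$, with $\partial Z_1=Y_-\sqcup Y'$. Then $F$ is non-zero in $H_{j+1}(Z_1,Y_-)$. By Lefschetz duality and \cite{Th}, there are a compact oriented manifold $N_2$ and a map $\mu_2\colon(N_2,\partial N_2)\to(Z_1\setminus Y_-,Y')$ whose intersection number $\nu$ with $F$ is non-zero. We make $\mu_2$ transverse to $F$ and disjoint from $\partial C\times\{\infty\}$. Put $N_1=C$ and $\mu_1(x)=(x,\infty)$.

Set $e=a/2$ and $e'=4a/5$. The outer area of a curve is at most $10/9$ times its area, and
\[
e'<\tfrac9{10}\cdot\tfrac9{10}a,\qquad \tfrac{10}9e<\tfrac9{10}a,\qquad \tfrac{10}9(e+e')<\tfrac32a.
\]
So Lemma \ref{lem:confine} gives (C1) and (C2), and we obtain \eqref{eq:master}.

We compute $\mathfrak b$. The spaces with a constraint on $\partial N_2$ are empty, because $Y'$ misses $\cK$. By Lemma \ref{lem:confine}(3), a building with a constraint on $\partial N_1$ is a single sphere $\{x\}\times\bS$, so it has no negative orbits. By (V1), $\mathfrak b=\kappa\otimes1$ for some $\kappa\in R$.

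These spheres are regular, since $J$ is split near them, and their areas are at most $11a/10<e+e'$. Those that also satisfy the constraint $\mu_2$ correspond to the transverse intersection points of $\mu_2$ with $F$. By (V2), the coefficients of the monomials $\theta_1\theta_2z^s$ in $\kappa$ add up to $\pm\nu$. Thus $\kappa\ne0$, and Lemma \ref{lem:curved} gives $\APT(Y_-)<\infty$.

Suppose that $W$ is exact. A curve of area at most $e$ misses $\cR$, so it has area zero by Lemma \ref{lem:form} and Stokes' theorem. Hence there is no such curve, and every term of $\m$ contains $\theta_1$. Then $\m\odot\m=0$ and $\APT(Y_-)=0$. In both cases we have a contradiction, so $F$ vanishes in $H_{j+1}(Z,Y_-)$.

Now put $F'=\partial(C\times\overline{D(a/3)})$ and $Z^\circ=Z\setminus(U\times\{\infty\})$. The chain $C\times(\bS\setminus D(a/3))$ shows that $F'$ is homologous to $F$ in $Z$. Since $C$ has no closed component, the Thom isomorphism gives
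\[
H_{j+2}(Z,Z^\circ)\cong H_j(U)\cong H_j(C)=0.
\]
So $H_{j+1}(Z^\circ,Y_-)\to H_{j+1}(Z,Y_-)$ is injective, and $F'$ vanishes in the first group. The identification $\bS\setminus\{\infty\}=D(a)\subset D(b)$ embeds $Z^\circ$ in $W^+$. There $F'$ is homologous to $\partial(C\times\overline{D(b)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
Choose a thin model and an admissible $C$ for $G$. By Proposition \ref{prop:count}, it suffices to verify \eqref{eq:star} for small $\epsilon$.

Choose finitely many embedded loops $\ell_i\subset P$ that span the image of $H_1(C)\to H_1(P)$. Every component of $C$ meets $B$, so we may assume that every $\ell_i$ does. Deleting a short arc of $\ell_i\cap B$ gives an admissible arc $C_i$, for which \eqref{eq:star} is automatic. Take $\epsilon$ small enough for $C$ and for all the $C_i$. By Proposition \ref{prop:count}, the cycle $\partial(C_i\times\overline{D(b)})$ vanishes in $H_2(W^+,Y_-)$. It is homologous in $W^+$ to $\pm\ell_i\times\partial D(b)$, through the product of the deleted arc with $\overline{D(b)}$. Since $\omega_W$ is exact on $Y_-$, the integral of $\eta$ over this torus is zero.
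\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lefschetz duality there is $G\in H_{2n+2-k}(X,Y_+)$ with $G\cdot A\ne0$. Equivalently, $\partial G\cdot A\ne0$ in $Y_+$. By Proposition \ref{prop:hyper} or \ref{prop:flex}, the class $G$ is ruled.

If the conclusion fails, Theorem \ref{thm:ruled} shows that $\partial G$ vanishes in $H_*(W,Y_-)$. So $\partial G$ is the $Y_+$-component of the boundary of a class $G'\in H_{2n+2-k}(W,\partial W)$. Then $G'\cdot A=\pm\partial G\cdot A\ne0$, which contradicts the vanishing of $A$ in $H_k(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:belt}]
Let $X$ be the surgery cobordism and $G$ the class of the co-core. Its codimension $k$ is the index of the handle, which is $n+1\ge3$ in the loose case. So $G$ is ruled by Proposition \ref{prop:flex}. Apply Theorem \ref{thm:ruled} with $Y_-=\emptyset$.
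\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plus}]
The surgery gives an exact cobordism to $Y_+$ in which the Legendrian sphere bounds the co-core. Apply Theorem \ref{thm:main} with $k=n$.
\end{proof}

\section{Domains with vanishing symplectic cohomology}\label{s:sharp}

We prove Theorem \ref{thm:sharp} by removing from one domain two different families of Lagrangian disks with the same boundary. The disks are modeled on the two well-known fillings of the knot $m(9_{46})$, whose higher-dimensional versions appear in \cite{Ek}. Removing disks in order to localize the wrapped Fukaya category is the method of \cite{LS}. See \cite{La} for other constructions of several fillings of one contact manifold.

\subsection{Two disks with the same boundary}

\begin{lemma}\label{lem:disks}
There are a Legendrian knot $\Lambda\subset S^*\R^2$ and exact Lagrangian disks $L_1,L_2\subset T^*\R^2$, conical over $\Lambda$ at infinity, with the following properties. The disk $L_1$ consists of two fibers of $D^*\R^2$ followed by a decomposable cobordism. The disk $L_2$ misses the zero section.
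\end{lemma}

\begin{proof}
We read fronts from left to right and number strands from the top. Let $l_i,r_i,\sigma_i$ denote a left cusp, a right cusp and a crossing of strands $i,i+1$. The tangle $\Theta=l_2\sigma_1\sigma_3\sigma_2$ has two incoming and four outgoing strands. Legendrian Reidemeister moves II and I give
\begin{equation}\label{eq:theta}
\Theta r_1\sim l_2\sigma_3r_2\sim1,\qquad \Theta r_3\sim l_2\sigma_1r_2\sim1,
\end{equation}
where $1$ is the trivial tangle on two strands.

Draw the standard unknot in a Darboux chart of $S^*\R^2$. Let its upper arc split tangentially into two branches $e_1,e_2$, which cross once and merge again. Call the rest of the unknot $e_0$. Replace $e_1$ by its Legendrian connected sum with a fiber $S^*_x\R^2$. Then $e_0\cup e_1$ is Legendrian isotopic to that fiber, and $e_0\cup e_2$ is the standard unknot.

Replace each edge by two copies that differ by a small Reeb push-off. Insert $\sigma_1^2$ in the double of $e_0$, and join the doubles at the two vertices by $\Theta$ and by its left-right reflection. Call the result $\Lambda$. The tangle $\Theta$ joins its incoming strands $1,2$ to its outgoing strands $3,2$, and it joins the outgoing strands $1$ and $4$ to each other. Since $e_1$ and $e_2$ change order between the vertices, $\Lambda$ is connected.

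Pinch the double of $e_2$, that is, replace a short piece of it by two facing cusps. The resulting link has an exact saddle cobordism to $\Lambda$ \cite{EHK}. Slide the two cusps to the vertices and apply \eqref{eq:theta}. What remains is the link $j^1(0)\cup j^1(f)$ in a standard neighborhood of $e_0\cup e_1$, where $f$ has exactly two zeros, both simple. In $S^*\R^2=J^1S^1$ this is isotopic to a pair of nearby fibers, for which $f$ is linear. The two cotangent fibers, the isotopy and the saddle form $L_1$.

Pinching the double of $e_1$ gives the same pattern around the unknot $e_0\cup e_2$. Its linking number is $\mathrm{tb}+1=0$, so it is the standard unlink. It bounds two disjoint exact disks in the symplectization \cite{EHK}, and with the saddle they form $L_2$. In both cases two disks are joined by one saddle to give a connected boundary, so $L_1$ and $L_2$ are disks.
\end{proof}

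\subsection{Proof of Theorem \ref{thm:sharp}}
We use the following known facts.
\begin{enumerate}
\item[(F1)] Removing a standard neighborhood of a Lagrangian disk with Legendrian boundary from a Liouville domain leaves a Liouville filling of the contact $(+1)$-surgery. If the disk is regular, it is the co-core of a Weinstein handle attached to a Weinstein domain \cite[Proposition 2.3]{EGL}. Decomposable cobordisms are regular \cite[Lemma 3.4]{CET}.
\item[(F2)] The wrapped Fukaya category $\cW$ of a Weinstein domain or sector is generated by the co-cores. Attaching subcritical handles does not change it, and removing critical handles takes the quotient by their co-cores \cite{CDGG,GPS}. We work over $\Q$ and with twisted complexes.
\item[(F3)] A Weinstein domain with $\cW=0$ has $SH^*=0$, since the open-closed map hits the unit \cite[Theorem 1.4]{CDGG}.
\end{enumerate}

\emph{Step 1: two fillings.} We start from the example in \cite[\S2.6]{Z26}. Let $M$ be the $A_2$ Milnor fiber of dimension $2n$, and let $\tau$ be the Dehn--Seidel twist along its first sphere. Let $X_0$ be the product of $M$ with a one-holed torus. Let $W_0$ be the $M$-bundle over that surface with monodromies $\tau$ and $\mathrm{id}$. The two monodromies commute, so $W_0$ is an exact filling of $\partial X_0$. Let $A_0\in H_n(\partial X_0)$ be the class of the first sphere in a fiber. It is non-zero in $X_0$. By the Picard--Lefschetz formula it lies in the image of $\tau_*-\mathrm{id}$, so it vanishes in $W_0$.

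\emph{Step 2: the disks.} Deform the Weinstein structure so that each critical handle of $\widehat X_0$ contains a copy of $T^*D^{n+1}$ with its canonical form, the fibers being co-cores. A generic cycle representing $A_0$ misses the belt spheres, so we may assume that it misses these copies.

Let $S$ be a point if $n=1$, and a round sphere $S^{n-1}$ otherwise. Embed $D^2\times S$ in $\Int D^{n+1}$ with the standard framing. Rescale Lemma \ref{lem:disks} to lie over $\Int D^2$, and place
\[
L_i\times S\subset T^*D^2\times T^*S
\]
in every copy of $T^*D^{n+1}$. If $n\ge2$, attach in every copy a subcritical Weinstein $n$-handle along $\{\mathrm{pt}\}\times S\subset\Lambda\times S$, framed by the direction of $\Lambda$. Extend both Lagrangians by the Lagrangian $n$-handle inside it.

We obtain a Weinstein domain $X_1\supset X_0$ and, for each critical handle of $X_0$, two Lagrangian disks $L_1',L_2'$ with the same parametrized boundary. Let $X$ be the exterior of all the disks $L_1'$, and let $X_2$ be the exterior of all the disks $L_2'$. By (F1), they have the same contact boundary.

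The Weinstein homotopy that makes $L_1$ regular is supported over $\Int D^2$. Its product with the canonical structure on $T^*S$ extends to $X_0$ and makes the Liouville field tangent to $L_1\times S$. The field is also tangent to the Lagrangian handle. So the disks $L_1'$ are regular, and $X$ is Weinstein.

\emph{Step 3: $SH^*(X;\Q)=0$.} Consider the sector formed by one copy of $T^*D^{n+1}$ and its subcritical handle. By (F2), its category is generated by the cotangent fiber, whose endomorphism algebra is $\Q$. So $L_1'$ is a direct sum of shifts of the fiber. We claim that this sum is non-empty.

Include the sector in $T^*S^{n+1}$ with the same handle attached. If $L_1'$ were the zero object, its Floer cohomology with the zero section would vanish. Inside a small disk cotangent bundle, $L_1'$ is the disjoint union of the conormal bundles of two copies of $S$. Its primitive vanishes on both, since the saddle cobordism is exact. By the integrated maximum principle \cite[Lemma 7.2]{AS}, all Floer strips stay in this disk bundle. The Floer cohomology is therefore $H^*(S)\oplus H^*(S)\ne0$. When $S$ is a circle the coefficients are untwisted, because $S^3$ and $L_1'$ both induce the bounding spin structure on it. This proves the claim.

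Thus every co-core of $X_1$ is a summand of one of the disks $L_1'$. By (F2) we get $\cW(X)=0$, and by (F3) we get $SH^*(X;\Q)=0$.

\emph{Step 4: the homology class.} The disks $L_2'$ miss the core of $X_0$. So $X_2$ contains a shrunken copy of $X_0$ as a Liouville subdomain. Replace that copy by a rescaled $W_0$, and call the result $W$. It is an exact filling of $\partial X$.

The Liouville cylinder over our cycle for $A_0$ misses all the disks and the new handles. It carries $A_0$ to a class $A\in H_n(\partial X)$. This class vanishes in $W$, because $A_0$ vanishes in $W_0$. Its image in $H_n(X_1)$ is that of $A_0$, which is non-zero because attaching $n$-handles is injective on $H_n$. Since $X\subset X_1$, the class $A$ is non-zero in $H_n(X)$. \qed

\end{document}
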